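\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}[Lemma]{Proposition}

\begin{document}

\title[Sharpness of the $C^1$-norm threshold at every frequency]
{On the sharpness of the $C^1$-norm threshold at every frequency:
smooth dissipative twist maps with Denjoy attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For standard-like dissipative twist maps with Jacobian $\la\in(0,1)$, Huang, Li and Wang showed that the invariant graph is $C^1$ whenever the perturbation has $C^1$-norm at most $(1-\sqrt\la)^2$, and that at each larger norm it can have non-differentiable points and any rational frequency. We remove the restriction on the frequency. For every irrational $\beta$ and every $a^*>(1-\sqrt\la)^2$, we construct a $C^\infty$ perturbation of norm $a^*$ whose invariant graph has frequency $\beta$ and is non-differentiable at uncountably many points. The graph is attracting and carries a wandering interval. In particular, smooth Denjoy attractors exist for all irrational rotation numbers, which answers a question of Hall from 1983. We also show that the threshold for $C^1$ regularity is sharp among trigonometric polynomials at each irrational frequency.
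\end{abstract}

\maketitle

\section{\sc Introduction}

Fix $\la\in(0,1)$ and let $\T=\R/\Z$. For $\alpha=(\alpha_1,\alpha_2)\in\R^2$ and a function $\phi\in C^1(\T)$ of zero average, consider the twist map
\begin{equation}\label{F}
F^\phi_{\la,\alpha}(x,y)=\bigl(x+\alpha_1+\la y+\phi(x),\ \alpha_2+\la y+\phi(x)\bigr)
\end{equation}
of $\T\times\R$. Its Jacobian is $\la$. An \emph{invariant graph} is an invariant set $\Gamma=\{(x,\Psi(x))\}$ with $\Psi\in C^0(\T)$. There is at most one, and it is Lipschitz. Its \emph{frequency} is the rotation number of the induced map $g(x)=x+\alpha_1+\la\Psi(x)+\phi(x)$. Since $\phi$ has zero average,
\[
\|\phi\|_{C^1}:=\max\{\|\phi\|_{C^0},\|\phi'\|_{C^0}\}=\|\phi'\|_{C^0}.
\]

Huang, Li and Wang \cite{HLW} found the exact range of the normally hyperbolic invariant manifold theorem in this family. If $\|\phi\|_{C^1}\le(1-\sqrt\la)^2$, there is a $C^1$ invariant graph \cite[Theorem 1]{HLW}. For each larger value of the norm and each \emph{rational} frequency, some $C^\infty$ perturbation has an invariant graph with non-differentiable points \cite[Theorem 2]{HLW}. These points form a periodic orbit, so the construction does not apply to irrational frequencies.

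Two results are known for \eqref{F} at an arbitrary irrational frequency. Li and Wang \cite[Theorem 4]{LW} obtain non-differentiable graphs with wandering intervals, for perturbations that are Lipschitz but not $C^1$. Kong, Massetti and Wang \cite[Proposition 6.3]{KMW} show that a sinusoidal perturbation, of some amplitude in $(0,1+\la)$, has an invariant graph that is not $C^1$. That result does not prescribe the norm, and it gives neither a point of non-differentiability nor a wandering interval.

Outside the family \eqref{F}, Hall \cite{Ha83} constructed a $C^\infty$ annulus diffeomorphism with an attracting Lipschitz circle on which no orbit is periodic or dense. In his closing remarks he asked whether the irrational rotation number can be prescribed, and whether the map can be analytic; see also \cite[Section 6]{KMW}. For area-preserving twist maps, Wang \cite{W} recently constructed $C^\infty$ examples with non-differentiable Denjoy graphs, at rotation numbers of a special arithmetic type. This leaves the following problem.

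\begin{itemize}
\item \textbf{Question:} \emph{Can a $C^\infty$ perturbation produce a non-differentiable invariant graph of any given irrational frequency, and how large must it be?}
\end{itemize}

\subsection{Main results}
Such graphs occur at all frequencies, and at all norms that the persistence theorem does not exclude.

\begin{Theorem}\label{T1}
Let $\la\in(0,1)$, $\beta\in\R\setminus\mathbb Q$ and $a^*>(1-\sqrt\la)^2$. There are $\alpha\in\R^2$ and a zero-average $\phi\in C^\infty(\T)$ with
\[
\|\phi\|_{C^1}=a^*
\]
such that $F=F^\phi_{\la,\alpha}$ has a Lipschitz invariant graph $\Gamma=\{(x,\Psi(x))\}$ of frequency $\beta$ with the following properties.
\begin{enumerate}
\item[(i)] The induced circle map has a wandering interval, so its minimal set $\mathcal K$ is a Cantor set.
\item[(ii)] $\Psi$ is non-differentiable at each point of an uncountable dense subset of $\mathcal K$.
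\item[(iii)] $\Gamma$ is attracting: $\operatorname{dist}(F^n(z),\Gamma)\to0$ uniformly for $z$ in a neighborhood of $\Gamma$.
\end{enumerate}
\end{Theorem}

For analytic perturbations, we show that the loss of $C^1$ regularity found in \cite{KMW}, and the loss of the graph itself, also begin at the threshold.

\begin{Theorem}\label{T2}
For $\la,\beta,a^*$ as in Theorem~\ref{T1}, there are zero-average trigonometric polynomials $\phi_1,\phi_2$ of $C^1$-norm $a^*$ such that
\begin{enumerate}
\item[(i)] for no $\alpha$ does $F^{\phi_1}_{\la,\alpha}$ have an invariant graph of frequency $\beta$;
\item[(ii)] for some $\alpha$, $F^{\phi_2}_{\la,\alpha}$ has an invariant graph of frequency $\beta$ that is not $C^1$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
Theorem~\ref{T1} and the two theorems of \cite{HLW} give a complete statement. For every real $\beta$, a $C^\infty$ perturbation of norm $a^*$ with a non-differentiable invariant graph of frequency $\beta$ exists if and only if $a^*>(1-\sqrt\la)^2$. Parts {\rm(i)} and {\rm(iii)} of Theorem~\ref{T1} answer Hall's first question, with a twist map of any constant Jacobian $\la\in(0,1)$. His question on analytic maps is not settled here. We also do not know whether the graph in Theorem~\ref{T2}{\rm(ii)} has non-differentiable points.
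\end{Remark}

\subsection{A key ingredient: the linearized Herman--Mather formula}
Let $D^0(\T)$ be the set of lifts of orientation-preserving circle homeomorphisms. The Herman--Mather formula \cite[Proposition 2.1]{SW} says that \eqref{F} has an invariant graph with induced map $g\in D^0(\T)$ if and only if
\begin{equation}\tag{A}\label{A}
g(x)+\la g^{-1}(x)=G(x):=(1+\la)x+(1-\la)\alpha_1+\la\alpha_2+\phi(x).
\end{equation}
In that case $\Psi(x)=x-g^{-1}(x)-\alpha_1+\alpha_2$.

From now on $\beta$ is a fixed irrational number. A \emph{potential} is a function $V\in C^0(\T)$ of average $1+\la$. A \emph{solution} for $V$ is a map $g\in D^0(\T)$ of rotation number $\beta$ such that $g+\la g^{-1}$ is a primitive of $V$. By \eqref{A}, the potential $V=1+\la+\phi'$ has a solution exactly when $F^\phi_{\la,\alpha}$ has an invariant graph of frequency $\beta$ for some $\alpha$.

The abscissas of any orbit of \eqref{F} satisfy $x_{i+1}+\la x_{i-1}=G(x_i)$. The linearization is the Jacobi equation
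\begin{equation}\tag{J}\label{J}
v_{i+1}+\la v_{i-1}=V(x_i)\,v_i .
\end{equation}
Along an invariant graph, the ratios $v_1/v_0$ of positive solutions of \eqref{J} lie between two functions $s\le m$. We lower $V$ on nested intervals $J_n$ until $m-s=O(\la^{n/4})$ on $J_n$. Then $m=s$ on the interval $I=\bigcap J_n$, and $I$ plays the role of the flat interval of a circle map, as in \cite{Ha81}. The main difficulty is that orbits return close to $I$. We control the returns using only the absence of periodic orbits, so no arithmetic condition on $\beta$ is needed.

Several ideas are borrowed. Positivity of Jacobi matrices along invariant graphs is the basis of converse KAM theory \cite{MP}. The functions $m,s$ describe the Green bundles, and the identity $g'=m$ a.e.\ is a dissipative analogue of a result of Arnaud \cite{Ar}. Our bound on return times adapts an argument of Przytycki \cite{Pr}. Controlling and correcting an angle on shrinking critical intervals recalls the cocycle constructions of Young \cite{Y} and Wang--You \cite{WY}; here the base dynamics changes with the correction. The persistence statement in Lemma~\ref{open} and the boundary argument in Section~\ref{S4} follow \cite{KMW}. We also use theorems of Arnaud--Berger \cite{AB} and Pujals--Sambarino \cite{PS}, which are stated where they are applied.

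\medskip
\noindent\textbf{Notation convention.} Given a solution $g$, we write $x_i=g^i(x)$, denote by $\mu$ the unique invariant probability measure of $g$, and put $\mathcal K=\operatorname{supp}\mu$. ``A.e.''\ alone refers to Lebesgue measure. A \emph{block} is an interval $[p,q]$ of integers, and its length is $q-p+1$. Constants $C,c>0$ may change from line to line.

\section{\sc Jacobi matrices along an invariant graph}

In this section $A$ is an upper bound for $V$. If $g$ is a solution, then $g$ and $g^{-1}$ are increasing and $(g+\la g^{-1})'\le A$. Hence $g$ is bi-Lipschitz, $\la/A\le g'\le A$ a.e., and $V>0$.

\subsection{Uniqueness and compactness}
We recall that if $g_1>g_2$ in $D^0(\T)$ and one of the two rotation numbers is irrational, then $g_1$ has the strictly larger rotation number \cite[Section 11.1]{KH}.

\begin{Lemma}\label{comp}
{\rm(a)} If $g_1,g_2\in D^0(\T)$ and $g_1+\la g_1^{-1}=g_2+\la g_2^{-1}+c$ with $c\ge0$, then $g_1\ge g_2+c$. In particular, a potential has at most one solution.

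{\rm(b)} If uniformly bounded potentials $V_j$ have solutions $g_j$ and converge in $L^1$ to a potential $V$, then $V$ has a solution $g$, and $g_j^{\pm1}\to g^{\pm1}$ uniformly.
\end{Lemma}

\begin{proof}
Computing the area between two graphs in two ways gives
\begin{equation}\label{area}
\int_0^1(g_1^{-1}-g_2^{-1})_+=\int_0^1(g_2-g_1)_+ .
\end{equation}
Thus $\int(g_2-g_1+c)_+=\la\int(g_2-g_1)_+\le\la\int(g_2-g_1+c)_+$, which proves the inequality in (a). For two solutions of the same potential it forces $c=0$, and then $g_1=g_2$ by symmetry. Part (b) follows from the Arzel\`a--Ascoli theorem, continuity of the rotation number, and (a).
\end{proof}

\subsection{Determinants}
Let $g$ be a solution and $x\in\T$. Let $H[p,q]$ be the symmetric tridiagonal matrix with diagonal entries $V(x_i)$, $p\le i\le q$, and off-diagonal entries $-\sqrt\la$. Put $P[p,q]=\det H[p,q]$, with value $1$ on an empty block. The ratios $\varrho_i=P[p,i]/P[p,i-1]$ satisfy $\varrho_p=V(x_p)$ and $\varrho_i=V(x_i)-\la/\varrho_{i-1}$. By induction we obtain a comparison principle, valid for any diagonal entries. For positive numbers $w_i$,
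\begin{equation}\label{sub}
w_i+\frac{\la}{w_{i-1}}\le V(x_i)\ \ (p\le i\le q)
\quad\Longrightarrow\quad
\varrho_i>w_i,\quad H[p,q]>0,\quad P[p,q]\ge\prod_{i=p}^qw_i .
\end{equation}
For a.e.\ $x$, the numbers $w_i=g'(x_i)\in[\la/A,A]$ satisfy the hypothesis with equality. Taking limits, we find such numbers for every $x$. So all the matrices $H[p,q]$ are positive definite. In particular, Fischer's inequality $P[p,q]\le P[p,r]P[r+1,q]$ holds.

Define the following continuous functions of $x$:
\[
P_n^+=P[1,n],\qquad P_n^-=P[-n,-1],\qquad
\tau_n^\pm=\frac{\la^n}{P_n^\pm P_{n-1}^\pm},\qquad
\Sigma_n=\sum_{l=1}^n(\tau_l^++\tau_l^-).
\]
The identity $P[2,n]P[1,n-1]-P[2,n-1]P[1,n]=\la^{n-1}$ gives
\begin{equation}\label{cf}
\sum_{l=1}^n\tau_l^+=\la\frac{P[2,n]}{P[1,n]}
=\cfrac{\la}{V(x_1)-\cfrac{\la}{\ \cdots-\la/V(x_n)}}\,,
\end{equation}
and likewise for $\tau^-$. The denominators $P[i,n]/P[i+1,n]$ of this continued fraction exceed $\la/A$, because $P[i-1,n]>0$. For $r\in[p,q]$, consider the Schur complement
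\begin{equation}\label{schur}
S_r[p,q]:=\frac{P[p,q]}{P[p,r-1]\,P[r+1,q]}=\min\{\langle H[p,q]u,u\rangle:u_r=1\}>0 .
\end{equation}
It decreases when the block grows. Expansion along the row $0$ gives
\begin{equation}\label{schur2}
S_0[-p,q]=V(x)-\sum_{l\le p}\tau_l^--\sum_{l\le q}\tau_l^+ .
\end{equation}
In particular $\Sigma_n<V$. By \eqref{cf}, any solution of \eqref{J} with $v_0=1$ satisfies, for $n\ge1$,
\begin{equation}\label{sol}
v_n=P_{n-1}^+\Bigl(v_1-\sum_{l<n}\tau_l^+\Bigr),\qquad
\la^nv_{-n}=P_{n-1}^-\Bigl(V(x)-v_1-\sum_{l<n}\tau_l^-\Bigr).
\end{equation}

Let $\Pi(N)\ge1$ be the supremum of $P[p,q]$ over all $x$ and all blocks of length at most $N$. Such a determinant is affine in each diagonal entry. Its derivative with respect to $l$ distinct entries is a product of $l+1$ determinants of sub-blocks. Hence, if the entries are changed by at most $\delta\le1/(N\Pi(N))$, the new determinant $\widetilde P$ satisfies
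\begin{equation}\label{pert}
|\widetilde P-P|\le2N\delta\,\Pi(N)^2 .
\end{equation}

\subsection{The extremal slopes}
Put
\[
m=V-\sum_{l\ge1}\tau_l^-,\qquad s=\sum_{l\ge1}\tau_l^+ .
\]
Then $\la/A\le s\le m\le A$, the function $m$ is upper semicontinuous, and $s$ is lower semicontinuous. By \eqref{cf}, both satisfy $w\circ g+\la/w=V\circ g$. Their products along an orbit therefore solve \eqref{J}, and \eqref{sol} and \eqref{sub} give
\begin{equation}\label{prod}
\prod_{i=0}^{n-1}m(x_i)=P_{n-1}^+\Bigl(m-s+\sum_{l\ge n}\tau_l^+\Bigr),\quad
\prod_{i=0}^{n-1}s(x_i)=P_{n-1}^+\sum_{l\ge n}\tau_l^+,\quad
P_n^+\ge\prod_{i=1}^nm(x_i).
\end{equation}

\begin{Lemma}\label{green}
{\rm(a)} We have $g'=m$ a.e. For $n\ge1$,
\begin{gather}
(g^n)'=P_{n-1}^+\Bigl(m-\sum_{l<n}\tau_l^+\Bigr),\qquad
(g^{-n})'=\la^{-n}P_{n-1}^-\sum_{l\ge n}\tau_l^-\quad\text{a.e.},\label{der}\\
\int_0^1\sum_{l\ge n}\tau_l^-\,dx\le A\la^{n/2}.\label{tail}
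\end{gather}

{\rm(b)} The upper derivative $\overline Dg(x)=\limsup_{y\to x}\frac{g(y)-g(x)}{y-x}$ satisfies $\overline Dg\le m$ and $\int\log\overline Dg\,d\mu\ge0$. Consequently $\liminf\frac1N\log P_N^+\ge0$ $\mu$-a.e.

{\rm(c)} If $V$ is H\"older continuous, then $\Pi(N)=e^{o(N)}$.
\end{Lemma}

\begin{proof}
(a) Since $m=\lim P[-l,0]/P[-l,-1]$, \eqref{sub} gives $g'\le m$ a.e. From $\tau_n^-\le A$ and $P_n^-\le AP_{n-1}^-$ we get $P_{n-1}^-\ge\la^{n/2}/A$. Applying \eqref{sol} to $v_i=(g^i)'(x)$ yields
\[
m-g'+\sum_{l\ge n}\tau_l^-\le A\la^{n/2}(g^{-n})'\quad\text{a.e.}
\]
The right side has integral $A\la^{n/2}$. This proves \eqref{tail} and $g'=m$ a.e., and \eqref{der} follows from \eqref{sol}.

(b) The first inequality follows from (a) and upper semicontinuity. For a convergent $p/q$ of $\beta$, let $\Delta_q(x)=|g^q(x)-p-x|>0$. The quotient $\Delta_q(g(x))/\Delta_q(x)$ is a difference quotient of $g$ at $x$, and its logarithm has zero $\mu$-integral. We have $\Delta_q(x)\to0$ whenever the fiber through $x$ of the semiconjugacy to the rotation is a single point, hence $\mu$-a.e. The reverse Fatou lemma gives the second inequality. The last claim follows from \eqref{prod} and the ergodic theorem.

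(c) Arnaud and Berger \cite{AB} proved that if a Jordan curve is invariant under a $C^{1+\gamma}$ surface diffeomorphism, $\gamma>0$, then every ergodic hyperbolic probability measure on the curve is supported on a periodic orbit. The two Lyapunov exponents of the invariant measure on $\Gamma$ have sum $\log\la<0$, and $\Gamma$ contains no periodic orbit. So neither exponent is positive. In the coordinates $(x_0,x_1)$, $P_L^+$ is an entry of $DF^L$. Thus for each $\delta>0$ there is $L$ with $\int\log P_L^+\,d\mu<\delta L$. Fischer's inequality, averaged over the $L$ ways of cutting into blocks of length $L$, gives
\[
\log P_N^+(x)\le\frac1L\sum_{i=0}^{N-1}\log P_L^+(x_i)+C_L .
\]
By unique ergodicity, the right side is at most $2\delta N$ for all $x$ when $N$ is large.
\end{proof}

\subsection{Persistence of $C^1$ solutions}

\begin{Lemma}\label{open}
Suppose that $V$ has a $C^1$ solution $g$. There are continuous functions $w>0$, arbitrarily close to $g'$, with $w+\la/(w\circ g^{-1})<V$. Every potential sufficiently close to $V$ in $C^0$ has a solution.
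\end{Lemma}

\begin{proof}
By unique ergodicity, $\frac1n\log(g^n)'$ converges uniformly to a constant. The constant is $0$ because $\int_0^1(g^n)'=1$. Hence $u=\sum_{n\ge0}\la^n((g^{-n})')^2$ is continuous, and $u\circ g=1+\la u/(g')^2$. For $w=g'-\delta u$ we obtain $w+\la/(w\circ g^{-1})=V-\delta+O(\delta^2)$. This proves the first claim.

Fix such a $w$. Let $\mathcal X$ be the set of Lipschitz $f\in D^0(\T)$ with $w\le f'\le A+1$ a.e.\ and $\|f-g\|_{L^1}\le\delta'$. It is complete in the $L^1$ metric. For small $\delta'$, the inverses $f^{-1}$ are uniformly close to $g^{-1}$. For a potential $\widetilde V$ and $c\in\R$, put
\[
(\mathcal Tf)(x)=g(0)+\la g^{-1}(0)+c+\int_0^x\widetilde V-\la f^{-1}(x).
\]
If $\widetilde V$ is close to $V$, then $w\le\widetilde V-\la/(w\circ f^{-1})\le(\mathcal Tf)'\le A+1$. By \eqref{area}, $\mathcal T$ multiplies $L^1$ distances by $\la$. So for $(\widetilde V,c)$ near $(V,0)$ it maps $\mathcal X$ into itself and has a fixed point, which depends continuously on $(\widetilde V,c)$. For $\widetilde V=V$ and $c=\pm c_1$ with $c_1>0$ small, Lemma~\ref{comp}(a) shows that the two rotation numbers lie strictly on opposite sides of $\beta$. This remains true for $\widetilde V$ near $V$, and an intermediate value of $c$ gives a solution.
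\end{proof}

\section{\sc Proof of Theorem \ref{T1}}

Put
\[
A=1+\la+a^*,\qquad a=1+\la-a^* .
\]
The hypothesis on $a^*$ means that $a<2\sqrt\la$. We look for a potential with $a<V$ and $\max V=A$. The zero-average function $\phi$ with $\phi'=V-1-\la$ then has norm $a^*$.

\subsection{The reference map}
Objects attached to the following reference potential carry a superscript $\circ$.

\begin{Lemma}\label{ref}
There are a $C^\infty$ potential $V^\circ$, with a solution $g^\circ$ smoothly conjugate to the rotation by $\beta$, and an integer $n_*$, such that
\[
a<V^\circ,\qquad V^\circ(0)<A=\max V^\circ,\qquad \Sigma^\circ_{n_*}(0)>a .
\]
Moreover, the determinants $P^\circ[p,q]$ are uniformly bounded and $m^\circ(0)>s^\circ(0)$.
\end{Lemma}

\begin{proof}
The convex function $f(y)=e^y+\la e^{-y}$ has minimum $2\sqrt\la$ at $y_*=\frac12\log\la$, and $f(0)<A$. Choose smooth functions $b_0,b_1$ supported in $[-1,1]$ with
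\[
b_0'(0)=b_1'(0)=y_*,\qquad \max f(b_0')<A<\max f(b_1').
\]
Let $b$ be a convex combination of them. Let $\omega:\R\to[0,1]$ be smooth and supported in $[-1,1]$, with $\omega(0)=1$. Given $N$, choose $\delta$ so that the arcs $n\beta+[-\delta,\delta]$, $|n|\le N+1$, are disjoint. Define a circle diffeomorphism $h$ with $h(0)=0$ by
\[
\log h'(n\beta+\delta u)=c+Nb(n/N)\,\omega(u)\qquad(|n|\le N+1,\ |u|\le1),
\]
and $\log h'=c$ elsewhere, where $c\in\R$ is a normalizing constant. The map $g^\circ(x)=h(h^{-1}(x)+\beta)$ is the solution for the potential given by
\[
V^\circ(h(\xi))=\frac{h'(\xi+\beta)+\la h'(\xi-\beta)}{h'(\xi)} .
\]
At $\xi=n\beta+\delta u$ with $|n|\le N$, this equals $f(\omega(u)b'(n/N))+O(1/N)$, uniformly in $b$. Elsewhere it equals $1+\la$. For large $N$ we thus have $V^\circ>a$, and by the intermediate value theorem some $b$ gives $\max V^\circ=A$.

Along the orbit of $0$, the potential at each fixed time tends to $2\sqrt\la<A$ as $N\to\infty$. For constant diagonal entries $2\sqrt\la$ one has $P_n^\pm=(n+1)\la^{n/2}$ and $\Sigma_n=2\sqrt\la\,n/(n+1)$. Choose $n_*$ so that the last number exceeds $a$, and then take $N$ large.

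Finally, the derivatives $v_n=((g^\circ)^n)'$ lie between two positive constants. So do the determinants, since $P_n^{\circ,+}=v_{n+1}\sum_{i=0}^n\la^i/(v_iv_{i+1})$. By \eqref{prod}, the products of $s^\circ$ along an orbit are $O(\la^n)$, while those of $m^\circ$ are at least $v_n$. Again by \eqref{prod}, this excludes $m^\circ(0)=s^\circ(0)$.
\end{proof}

Fix a smooth $\zeta\ge0$ with $\int\zeta=1$, supported in $\{V^\circ<A\}\setminus\{0\}$. Let $J=[-2\eps,2\eps]$, with $\eps$ so small that $\zeta=0$ and $V^\circ<A$ on $J$. Let $\mathcal B$ be the Banach space of continuous functions on $\T$ vanishing outside $J$. Put
\[
V_\psi=V^\circ-\psi+\Bigl(\int_0^1\psi\Bigr)\zeta\quad(\psi\in\mathcal B),\qquad \eta=\frac1{400}.
\]

\begin{Lemma}\label{back}
There are $C_0\ge1$ and $c_0>0$, depending only on the reference map, with the following property. Given $Q$, let $\eps$ be small enough. If $\psi\in\mathcal B$, $0\le\psi\le A$, and $V_\psi$ has a solution $g$, then:
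\begin{enumerate}
\item[(a)] $g^i(J)\cap J=\emptyset$ for $1\le i\le Q$;
\item[(b)] $a<V_\psi$ and $\max V_\psi=A$;
\item[(c)] $\Pi(N)\le C_0\la^{-\eta N}$;
\item[(d)] if $\psi(x_i)=0$ on a block $[p,q]$ of length $N$, then $H[p,q]\ge c_0$ and $P[p,q]\ge C_0^{-1}\la^{\eta N}$.
\end{enumerate}
Moreover, for each fixed $n$, $\sup_J|\Sigma_n-\Sigma_n^\circ(0)|\to0$ as $\eps\to0$, uniformly in $\psi$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{comp}(b), $g^{\pm1}\to(g^\circ)^{\pm1}$ as $\eps\to0$, uniformly in $\psi$. This gives (a) and the last assertion. On $J$ we have $a<\Sigma_{n_*}<V_\psi\le V^\circ$, and $\int\psi\le4A\eps$. This gives (b).

Let $C\ge1$ bound $P^\circ$, and choose $L$ with $2C\le\la^{-\eta L}$. The determinant is monotone on positive definite matrices, and $V_\psi\le V^\circ+O(\eps)$. So blocks of length at most $L$ have determinant at most $2C$ when $\eps$ is small. Fischer's inequality gives (c).

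Write $(g^\circ)'=(\rho\circ g^\circ)/\rho$ with $\rho=h'\circ h^{-1}$. Lemma~\ref{open} provides $w$ and $c_0>0$ such that, for small $\eps$,
\[
w+\la/(w\circ g^{-1})\le V^\circ-c_0,\qquad w\ge\la^\eta(\rho\circ g)/\rho .
\]
Where $\psi=0$ we have $V_\psi\ge V^\circ$. Now \eqref{sub}, applied to $H-c_0$ and to $H$, gives (d).
\end{proof}

\subsection{An equation for the perturbation}
We choose large constants $B\ge2/\la$, $n_0$ and $Q$, and then a small $\eps$, in this order. None of them depends on the sequence $(e_n)$ or the parameter $t$ introduced now.

Call $(e_n)$ \emph{admissible} if $\la^{n/8}\le e_n\le\la^{n/8}+n^{-2}$. Set
\[
d_n=\sum_{l\ge n}e_l,\qquad \theta_n=\la^{n/4},\qquad I=[-\eps,\eps],\qquad J_n=(1+d_n)I\quad(n\ge n_0),
\]
and $J_n=J$ for $n<n_0$. We take $n_0$ so large that $d_{n_0}\le1/2$. For $n\ge n_0$, choose smooth cutoffs $0\le\chi_n\le1$, supported in $J_n$ and equal to $1$ on $J_{n+1}$, with $\|\chi_n\|_{C^r}\le C_r(\eps e_n)^{-r}$. Let $\kappa_n$ be a fixed smooth probability density on $[-1,1]$, rescaled to $[-\ell_n,\ell_n]$, where $\ell_n=\eps B^{-n}$. The $\ell_n$-neighborhood of $J_n$ lies in $J_{n-1}$.

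Whenever $V_\psi$ has a solution, we use its functions $\Sigma_n$ to define
\[
W_{n_0-1}=V^\circ,\qquad W_n=\theta_n+\kappa_n*\Sigma_n\quad(n\ge n_0).
\]
For $t\in[n_0,\infty]$, let $t_n=\min\{1,(t-n)_+\}$. We shall solve the equation
\begin{equation}\label{fix}
\psi=\mathcal R_t\psi:=\sum_{n\ge n_0}t_n\,\chi_n\,(W_{n-1}-W_n)_+,\qquad \psi\in\mathcal B .
\end{equation}

\subsection{A priori estimates}
Let $\psi$ satisfy \eqref{fix} for some $t\in[n_0,\infty]$, and write $V=V_\psi$. Since $V>0$, we have $0\le\psi<A$, so Lemma~\ref{back} applies. Define the \emph{level} of $x$ by
\[
k(x)=\sup\{n\in\Z:\ n_0\le n\le t,\ x\in J_n\},
\]
with $k(x)=0$ outside $J_{n_0}$. Put $k_i=k(x_i)$, and call $i$ a \emph{visit} if $k_i>0$. Visits are more than $Q$ apart. We have $t_n\chi_n(x)=1$ for $n_0\le n<k(x)$ and $t_n\chi_n(x)=0$ for $n>k(x)$. Hence
\begin{equation}\label{VW}
V(x)\le W_n(x)\qquad(n_0\le n<k(x)).
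\end{equation}
Let $R_n\in[1,\infty]$ be the least $i\ge1$ with $g^i(J_n)\cap J_n\ne\emptyset$. It is nondecreasing in $n$.

\subsubsection{Return times}

\begin{Lemma}\label{ret}
For integers $n\le t$ we have $R_n\ge20n$. If also $n\ge n_0$, then
\begin{equation}\label{moll}
|W_n-\theta_n-\Sigma_n|\le\la^n\ \text{ on }J_n,\qquad
V-\Sigma_n\le2\theta_n\ \text{ on }\{k>n\}.
\end{equation}
\end{Lemma}

\begin{proof}
Let $n'=\lceil n/2\rceil$. We first show that $R_{n'}>n$ implies \eqref{moll}. Under this assumption the arcs $g^i(J_{n-1})$, $0<|i|\le n$, avoid $J_{n'}$. On them only the terms of \eqref{fix} with index below $n'$ are present, so $V$ has Lipschitz constant at most $CB^{n'}/\eps$ there. If $x,y\in J_{n-1}$ and $|x-y|\le\ell_n$, then
\[
|V(x_i)-V(y_i)|\le C(A/\la)^nB^{n'-n}\qquad(0<|i|\le n).
\]
The denominators in \eqref{cf} exceed $\la/A$, so $|\Sigma_n(x)-\Sigma_n(y)|\le C^nB^{n'-n}$. Here $C$ does not depend on $B,n_0,Q,\eps$. Since $n'-n\le-n/3$, a large $B$ makes this at most $\la^n$. This gives the first part of \eqref{moll}, and \eqref{VW} gives the second.

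We now prove $R_n\ge20n$ by induction. For $n\le n_0+1$ it holds if $Q\ge20(n_0+1)$. Suppose it holds up to $n+1$, where $n\ge n_0$ and $n+2\le t$. Then \eqref{moll} holds for $n$. We may assume that $i=R_{n+2}$ is finite. Since $i>n$, \eqref{der} gives
\[
(g^i)'\le\Pi(i)\,(V-\Sigma_n)\le2\theta_n\Pi(i)\quad\text{a.e.\ on }J_{n+1}.
\]
The arc $g^i(J_{n+1})$ meets $J_{n+2}$. It is not contained in $J_{n+1}$, because $g$ has no periodic point. Its length is therefore at least $\eps e_{n+1}$. As $|J_{n+1}|\le4\eps$, we obtain
\begin{equation}\label{prz}
\Pi(R_{n+2})\ge\tfrac18\la^{(1-n)/8}.
\end{equation}
By Lemma~\ref{back}(c), $R_{n+2}\ge50(n-1)-C$, which is at least $20(n+2)$ if $n_0$ is large.
\end{proof}

If $t=\infty$, it follows that the iterates of $I$ are pairwise disjoint. In all cases, $k<\infty$ $\mu$-a.e., and an orbit has at most one point of infinite level.

\subsubsection{Counting the visits}
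Given a block $[p,q]$ that contains a visit, remove a visit of maximal level by means of \eqref{schur}. Repeat this in each of the two remaining blocks until no visit is left. The result is
\begin{equation}\label{fact}
P[p,q]=\prod_{\text{visits }r}S_r\ \prod_{\text{runs}}P[\text{run}],\qquad S_r=S_r[p_r,q_r].
\end{equation}
The runs are the maximal sub-blocks without visits. The site $r$ has maximal level in $[p_r,q_r]$. Each of $p_r-1$ and $q_r+1$ either lies outside $[p,q]$ or has level at least $k_r$.

Let $T\ge n_0$ be an integer, suppose $[r-T,r+T]\subset[p,q]$, and put $j=\min(k_r,T)$. By Lemma~\ref{ret}, $[p_r,q_r]\supset[r-j,r+j]$. If $j>n_0$, then \eqref{schur2} and \eqref{moll} give $S_r\le2\theta_{j-1}$. In any case $S_r\le A$. Thus, with $C_1\ge1$ depending on $n_0$ but not on $Q$ or $\eps$,
\begin{equation}\label{Sup}
S_r\le C_1\theta_{\min(k_r,T)} .
\end{equation}
We shall often assume, for one choice of sign, that
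\begin{equation}\tag{$\mathrm D_N^\pm$}
k_{\pm i}\le k_0\qquad\text{for }1\le i\le N .
\end{equation}
If $x\in J_n$ and $n_0\le n\le t$, this holds for both signs and all $N<R_n$.

\begin{Lemma}\label{count}
We have $\int k\,d\mu\le1/50$. If $f$ is nondecreasing, $f(0)=0$, and $(\mathrm D_N^\pm)$ holds, then
\begin{equation}\label{DK}
\frac1N\sum_{i=1}^Nf(k_{\pm i})\le2\int f(k)\,d\mu+4\sup_{n_0\le n\le t}\frac{f(n)}{R_n}.
\end{equation}
In particular, $(\mathrm D_N^\pm)$ implies $\sum_{i=1}^Nk_{\pm i}\le N/4$.
\end{Lemma}

\begin{proof}
Apply \eqref{fact} to $[1,N]$ at a $\mu$-typical point, take logarithms, divide by $N$ and let $N\to\infty$. Lemma~\ref{green}(b), Lemma~\ref{back}(c) and \eqref{Sup} give
\[
0\le\eta|\log\la|+\frac{\log(C_0C_1)}Q-\frac{|\log\la|}4\int\min(k,T)\,d\mu .
\]
For large $Q$, the integral is at most $8\eta=1/50$, for every $T$.

To prove \eqref{DK}, let $j=\max_{1\le i\le N}k_{\pm i}$. It is finite, and we may assume $j>0$. Then $R:=R_j\le N$. Let $\|\cdot\|$ denote the distance to $\Z$. The semiconjugacy to the rotation maps $J_j$ onto an arc of length $\mu(J_j)$. Hence $\|R\beta\|\le\mu(J_j)\le\|i\beta\|$ for $1\le i<R$, so $R$ is the denominator of a convergent of $\beta$. The Denjoy--Koksma inequality \cite[Chapter VI]{H79} says that, for such $R$, any sum of a function $u$ over $R$ consecutive iterates is within $\operatorname{Var}u$ of $R\int u\,d\mu$. Apply it to $u=f(\min(k,j))\ge0$, whose variation is at most $2f(j)$, and cover the $N$ times by at most $2N/R$ blocks of length $R$. This proves \eqref{DK}. For $f(n)=n$ the right side is at most $\frac1{25}+\frac15<\frac14$.
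\end{proof}

\subsubsection{Lower bounds}

\begin{Lemma}\label{low}
{\rm(a)} If $(\mathrm D_n^\pm)$ holds, then $P_n^\pm\ge C_0^{-1}\la^{n/8}$ and $\tau_n^\pm\le C_0^2\la^{3n/4}$.

{\rm(b)} For $n_0\le n\le t$ we have $W_{n-1}-W_n\ge0$ on $J_n$. If $n>n_0$, this difference is at most $2\theta_{n-1}$ there.

{\rm(c)} If $r$ is a visit of finite level, maximal in $[p,q]$, then $S_r[p,q]\ge\theta_{k_r}/2$.
\end{Lemma}

\begin{proof}
Suppose that $(\mathrm D_n^+)$ holds and that (c) is known for the sub-blocks of $[1,n]$. This block contains at most $n/Q$ visits. By \eqref{fact} and Lemmas~\ref{back}(d) and~\ref{count},
\[
P_n^+\ge C_0^{-1}(2C_0)^{-n/Q}\la^{n/16+\eta n}\ge C_0^{-1}\la^{n/8}
\]
for large $Q$. The same bound for $n-1$ gives the estimate on $\tau_n^+$. The negative side is identical.

We prove (c) by induction on $j=k_r$ and, for fixed $j$, on the length of the block. Take $r=0$. For $n\le j$, the blocks $[1,n]$ and $[-n,-1]$ contain only levels below $j$, because $R_j>j$. The blocks $[1,q]$ and $[p,-1]$ are shorter than $[p,q]$ and have levels at most $j$. So (a) holds for all these blocks and their initial parts. By \eqref{moll}, at the point $x$,
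\begin{equation}\label{dW}
W_{n-1}-W_n=\theta_{n-1}-\theta_n+O(\la^{3n/4})\in[0,2\theta_{n-1}]\qquad(n_0<n\le j),
\end{equation}
provided $n_0$ is large. We also take $\theta_{n_0}<m^\circ(0)-s^\circ(0)$. Then $W_{n_0}\le V^\circ$ on $J_{n_0}$ for small $\eps$, by the last assertion of Lemma~\ref{back}. The positive parts in \eqref{fix} can therefore be dropped at $x$, and
\[
V(x)\ge W_j(x)\ge\Sigma_j(x)+\theta_j-\la^j .
\]
By \eqref{schur2},
\[
S_0[p,q]\ge\theta_j-\la^j-2C_0^2\sum_{n>j}\la^{3n/4}\ge\theta_j/2
\]
for large $n_0$. This proves (c), and hence (a) in general. The computation \eqref{dW} now applies at every point of $J_n$, which gives (b).
\end{proof}

Removing a single visit of maximal level and applying (a) on both sides, we find that a block of length $N$ whose levels are at most $j$ satisfies
\begin{equation}\label{crude}
P[p,q]\ge\tfrac12C_0^{-2}\la^{j/4+N/8}.
\end{equation}

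\subsection{Existence and the wandering interval}

\begin{Proposition}\label{exist}
For every admissible sequence, \eqref{fix} has a solution $\psi$ with $t=\infty$. All such solutions lie in a fixed ball of a H\"older space $C^\gamma(\T)$, independently of the sequence.
\end{Proposition}

\begin{proof}
For a solution of \eqref{fix} with any $t$, the $n$th term has supremum $O(\theta_n)$ by Lemma~\ref{low}(b), and Lipschitz constant $O(B^n/\eps)$. This gives a uniform $C^\gamma$ bound when $\la^{(1-\gamma)/4}B^\gamma<1$.

Let $\Omega\subset\mathcal B$ be the interior of the set of $\psi$ such that $\|\psi\|_{C^0}\le A$ and $V_\psi$ has a solution. By Lemma~\ref{open}, $0\in\Omega$. Fix a finite $T$. By Lemma~\ref{comp}, the map $(\psi,t)\mapsto\mathcal R_t\psi$ is defined and continuous on $\overline\Omega\times[n_0,T]$. Its range is bounded in the Lipschitz norm, since $0<\Sigma_n<V_\psi$ and the sum is finite. So the range is relatively compact. Also $\mathcal R_{n_0}=0$.

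Let $\psi\in\overline\Omega$ satisfy \eqref{fix} with $t\le T$. All levels are at most $T$, so by \eqref{crude} the series defining $m$ converges uniformly. Since $g'=m$ a.e., $g$ is $C^1$. As $\|\psi\|_{C^0}<A$, Lemma~\ref{open} gives $\psi\in\Omega$. Thus there is no fixed point on $\partial\Omega$. By homotopy invariance of the Leray--Schauder degree \cite{LS}, $\mathrm{Id}-\mathcal R_T$ has degree $1$ on $\Omega$, and $\mathcal R_T$ has a fixed point.

Let $T\to\infty$. By the $C^\gamma$ bound, a sequence of these fixed points converges uniformly to some $\psi$. By Lemma~\ref{comp}, $V_\psi$ has a solution and each term of \eqref{fix} converges. The uniform bound $O(\theta_n)$ allows passage to the limit in the sum.
\end{proof}

From now on $t=\infty$. By Lemma~\ref{back}(b), the perturbation has norm $a^*$. By Lemma~\ref{ret}, $I$ is a wandering interval, which proves (i). By \eqref{moll}, $m=s$ on $I$.

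\subsection{From H\"older to $C^\infty$ regularity}

\subsubsection{Subexponential estimates}

\begin{Lemma}\label{sharp}
There is a nondecreasing function $\sigma\ge1$ with $\sigma(N)=o(N)$ such that, for every admissible sequence and every solution of $\psi=\mathcal R_\infty\psi$,
\[
\Pi(N)\le e^{\sigma(N)},\qquad P_N^\pm\ge e^{-\sigma(N)}\ \text{ whenever $(\mathrm D_N^\pm)$ holds}.
\]
Moreover $R_n/n\to\infty$, uniformly in the sequence and the solution.
\end{Lemma}

\begin{proof}
Fix a closed ball of $C^\gamma$ containing all the potentials in question. Let $\mathcal V$ consist of the potentials $V\le A$ in this ball that have a solution. It is compact in $C^0$. For $E\ge0$, we mark by a superscript $E$ the quantities computed from $H+E$ along the same orbit.

\emph{Step 1. Upper bound.} Fix $\delta>0$. By Lemma~\ref{green}(c), each $V\in\mathcal V$ has an $L$ with $\max_xP_L^+<e^{\delta L}$. This inequality persists for nearby $V$ and small $E$. A finite cover and Fischer's inequality give $E_\delta,C_\delta>0$ such that, for all $V\in\mathcal V$ and all blocks of length $N$,
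\begin{equation}\label{upE}
P^E[p,q]\le C_\delta e^{\delta N}\qquad(0\le E\le E_\delta).
\end{equation}
This proves the bound on $\Pi$. With \eqref{prz}, it shows that $R_n/n\to\infty$ uniformly.

\emph{Step 2. Lower bound for $E>0$.} The continuous functions $m_l=P[-l,0]/P[-l,-1]\ge m$ satisfy $m_{l+1}\circ g+\la/m_l=V\circ g$. Let $w=\frac1L\sum_{l=0}^{L-1}m_l$, where $L\ge A/E$. Convexity and telescoping give $w\circ g+\la/w\le V\circ g+E$. By \eqref{sub}, $P^E[p,q]\ge\prod w(x_i)$. The function $w$ is continuous in $(V,x)$, and $\int\log w\,d\mu\ge0$ by Lemma~\ref{green}(b). If $V_j\to V$ in $\mathcal V$, the empirical measures of longer and longer orbit segments for $V_j$ converge to the invariant measure for $V$. By compactness, for all $E,\delta>0$,
\begin{equation}\label{lowE}
P^E[p,q]\ge c_{E,\delta}\,e^{-\delta N}\qquad\text{uniformly on }\mathcal V .
\end{equation}

\emph{Step 3. Comparison.} Apply \eqref{fact} to $H$ and to $H+E$, removing the sites in the same order. For $E=0$, the minimizer in \eqref{schur} for $S_r$ satisfies
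\[
0\le u_{r\pm n}=\la^{-n/2}P^\pm_{n-1}(x_r)\sum_{l}\tau_l^\pm(x_r)\le C\la^{n/4-\eta n}.
\]
Here $l$ runs from $n$ to the distance from $r$ to the corresponding end of $[p_r,q_r]$, and we used \eqref{sol} and Lemmas~\ref{back}(c) and~\ref{low}(a). So $\|u\|^2\le C_2$, and \eqref{schur} gives
\begin{equation}\label{SE}
S_r+E\le S_r^E\le S_r+C_2E .
\end{equation}
Let $f_E(n)=\log(1+E/\theta_n)$ for $n\ge1$, and $f_E(0)=0$. The left side of \eqref{SE} and \eqref{Sup} give
\[
\log\frac{P^E[1,N]}{P[1,N]}\ge\sum_{T<r\le N-T}f_{E/C_1}(\min(k_r,T)).
\]
Divide by $N$, let $N\to\infty$ at a $\mu$-typical point, and then let $T\to\infty$. By \eqref{upE} and Lemma~\ref{green}(b), $\int f_{E/C_1}(k)\,d\mu\le\delta$ for $E\le E_\delta$. Thus $\int f_E(k)\,d\mu\to0$ uniformly as $E\to0$. Also $\sup_nf_E(n)/R_n\to0$ uniformly, by Step 1 and the bound $f_E(n)\le Cn$ for $E\le1$.

Now assume $(\mathrm D_N^\pm)$. The right side of \eqref{SE}, Lemma~\ref{low}(c), the bound $H\ge c_0$ on runs, and \eqref{DK} give
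\[
\frac1N\log\frac{P_N^{\pm,E}}{P_N^\pm}\le\frac E{c_0}+2\int f_{2C_2E}(k)\,d\mu+4\sup_{n\ge n_0}\frac{f_{2C_2E}(n)}{R_n}.
\]
Fix $E$ so small that the right side is at most $\delta$. By \eqref{lowE}, $P_N^\pm\ge c_{E,\delta}e^{-2\delta N}$. Since $\delta$ is arbitrary, the lemma follows.
\end{proof}

Because $\sigma$ does not depend on the admissible sequence, we may now fix
\begin{equation}\label{en}
e_n=\la^{n/8}+n^{-2}e^{-\sqrt{n\sigma(n)}}
\end{equation}
and a corresponding $\psi=\mathcal R_\infty\psi$. Then $e_n=e^{-o(n)}$ and $d_n\le Ce^{-\sqrt{n\sigma(n)}}$. The first property will give smoothness of $\phi$, and the second will give non-differentiability of $\Psi$. All constants may now depend on the choices made so far.

\subsubsection{Smoothness}

\begin{Proposition}\label{smooth}
The function $\psi$, and hence $\phi$, is of class $C^\infty$.
\end{Proposition}

\begin{proof}
By Lemma~\ref{low}(b), $\psi=\sum\psi_n$, where the functions $\psi_n=\chi_n(W_{n-1}-W_n)$ are smooth and
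\begin{equation}\label{triv}
\|\psi_n\|_{C^0}\le C\theta_n,\qquad\|\psi_n\|_{C^r}\le C_rB^{rn}.
\end{equation}
In view of the interpolation inequality $\|u\|_{C^r}^2\le C_r\|u\|_{C^0}\|u\|_{C^{2r}}$, it suffices to prove that, for every $r$,
\begin{equation}\label{goal}
\|\psi_n\|_{C^r}\le e^{o(n)} .
\end{equation}

Consider a family consisting, for each large $j$, of finitely many continuous functions on $J_j$. Call it \emph{$r$-tame} if, for every $M'$ and all large $j$, each of these functions is uniformly within $e^{-M'j}$ of a function whose $C^r(J_j)$ norm is at most $e^{o(j)}$. The term $o(j)$ may depend on $M'$, but not on the member of the family. Tameness is preserved by products of two functions, by sums of $O(j)$ terms with bounded coefficients, and by reciprocals of functions bounded below by $e^{-o(j)}$. We prove by induction on $r$ that
\begin{equation}\tag{$\mathrm T_r$}
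\text{for every $M$, the family }\{g^i|_{J_j}:0<|i|\le Mj\}\text{ is $r$-tame,}
\end{equation}
and we obtain \eqref{goal} along the way. The case $r=0$ is trivial. Assume $(\mathrm T_r)$, and let $M$ be arbitrary.

\emph{Step 1.} Since $R_n/n\to\infty$, there is $n(j)=o(j)$ with $R_{n(j)}>Mj$. The arcs $g^i(J_j)$, $0<|i|\le Mj$, avoid $J_{n(j)}$. Outside $J_{n(j)}$, $V$ agrees with a function on $\T$ whose $C^{r+1}$ norm is at most $e^{o(j)}$, by \eqref{triv}. So the functions $V\circ g^i$ form an $r$-tame family.

\emph{Step 2.} For $n\le Mj$, replace the entries of $P_n^\pm$ by their approximants. By \eqref{pert} and Lemma~\ref{sharp}, the error is at most $e^{-M'j+o(j)}$, and the determinants of sub-blocks remain at most $e^{o(j)}$. A derivative of order at most $r$ of the new determinant is a sum of $O(j^r)$ terms. Each term is a product of at most $r+1$ such determinants and at most $r$ derivatives of entries. Hence the $P_n^\pm$ are $r$-tame. They are at least $e^{-o(j)}$ on $J_j$, by Lemma~\ref{sharp}. So the functions $\la^{-n}\tau_n^\pm$ and $\Sigma_n$, $n\le Mj$, are $r$-tame.

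\emph{Step 3.} Convolve the approximation of $\Sigma_{j+1}$ with $\kappa_{j+1}$, placing the derivatives on the kernel in the error term. For $M'>r\log B$ this gives
\[
\|W_{j+1}\|_{C^r(J_{j+1})}\le e^{o(j)}+C_r\ell_{j+1}^{-r}e^{-M'j}\le e^{o(j)} .
\]
As $\|\chi_n\|_{C^r}\le e^{o(n)}$, \eqref{goal} follows for this $r$. Truncating $\sum\psi_n$ at a large multiple of $j$ now shows that the family $\{V|_{J_j}\}$ is $r$-tame.

\emph{Step 4.} Fix $M'$. In the formulas \eqref{der} for $(g^{\pm n})'$, $n\le Mj$, write $m=V-\sum\tau_l^-$ and discard the terms $\tau_l^-$ with $l>M''j$. By \eqref{tail}, the error has $L^1$ norm at most $A(A/\la)^{Mj}\la^{M''j/2}$. This is below $e^{-M'j}$ when $M''$ is large. The truncated expressions are $r$-tame by Steps 2 and 3. Integrating their approximants, we approximate $g^{\pm n}$ on $J_j$ within $2e^{-M'j}$ by functions of $C^{r+1}$ norm at most $e^{o(j)}$. This proves $(\mathrm T_{r+1})$.
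\end{proof}

\subsection{Non-differentiability}
We prove (ii). The \emph{slope} of an interval $U$ is $|g(U)|/|U|$. We shall find nested intervals whose slopes are alternately close to $m$ and close to $s$.

\medskip
\noindent\emph{Step 1. Typical points.}
By Lemma~\ref{green} and \eqref{prod},
\[
0\le\int\log\overline Dg\,d\mu\le\int\log m\,d\mu\le0 .
\]
Thus $\overline Dg=m$ and $P_n^+=e^{o(n)}$ at $\mu$-a.e.\ point. The second formula in \eqref{prod} then gives
\begin{equation}\label{exps}
\int\log m\,d\mu=0,\qquad\int\log s\,d\mu=\log\la .
\end{equation}
Let $\widehat\mu$ be the image of $\mu$ under $x\mapsto(x,m(x),s(x),s(x))$. Since $k\in L^1(\mu)$, there is an invariant set $\mathcal G\subset\mathcal K$ of full measure such that each $x\in\mathcal G$ satisfies
\[
\overline Dg(x)=m(x),\qquad k(x)<\infty,\qquad k_i=o(|i|),\qquad (x,m(x),s(x),s(x))\in\operatorname{supp}\widehat\mu .
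\]

\noindent\emph{Step 2. The level is unbounded on $\mathcal G$.}
By minimality, it suffices to show that $\mathcal K$ meets every $J_n$. Suppose it does not. By \eqref{crude}, $m$ and $s$ are then continuous on $\mathcal K$. The closed invariant set $\mathcal K\cap\{m=s\}$ differs from $\mathcal K$ by \eqref{exps}, so it is empty. In the coordinates $(x_0,x_1)$, the vectors $(1,m)$ and $(1,s)$ define a continuous invariant splitting over the minimal set of $F|_\Gamma$, with multipliers $m$ and $s$. It is dominated, by \eqref{exps} and unique ergodicity.

Pujals and Sambarino \cite[Theorem B]{PS} proved the following for a $C^2$ diffeomorphism of a compact surface. A compact invariant subset of the nonwandering set that has a dominated splitting, and whose periodic points are hyperbolic saddles, is the union of a hyperbolic set and finitely many periodic simple closed curves. We apply this after extending $F$ from a neighborhood of $\Gamma$ to the sphere. A Cantor set contains no curve, so our minimal set is hyperbolic. This contradicts the zero exponent in \eqref{exps}.

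\medskip
\noindent\emph{Step 3. Orbits that start near $I$.}
Take $x\in\mathcal G$ of large level, and let $X=x_{i_0}$, where $i_0$ maximizes $k_i-|i|/2$. In this way we obtain points $X\in\mathcal G$ of arbitrarily large level $j$ such that
\[
k(X_i)\le j+|i|/2\qquad(i\in\Z).
\]
By \eqref{crude}, $\tau_l^\pm(X)\le C\la^{(l-j)/2}$. We use this for $l\ge20j$ and Lemma~\ref{low}(a) for $l<20j$. It follows that
\begin{equation}\label{Xtail}
\sum_{l>j}\tau_l^\pm\le C\la^{3j/4}
\end{equation}
at $X$. By Lemma~\ref{low}(a), \eqref{Xtail} also holds on $I$. Lemma~\ref{low}(c) and \eqref{moll} now give, for large $j$,
\[
\theta_j/4\le m(X)-s(X)\le2\theta_{j-1}.
\]

Write $u\approx v$ if $|\log(u/v)|\le C\sigma(j)$. By Lemma~\ref{sharp}, $P_l^+\approx1$ and $\tau_l^+\approx\la^l$ on $J_j$ for $l\le j$. Put
\[
n_1=\lceil j/4\rceil,\qquad L=\bigl\lfloor\sqrt{j\sigma(j)}/|\log\la|\bigr\rfloor,\qquad n_2=n_1+L .
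\]
Then $\sigma(j)=o(L)$, $n_2\le j/2$ for large $j$, and $\theta_jd_j\le C\la^{n_2}$ by \eqref{en}. We claim that, for $n_1\le n\le n_2$,
\begin{equation}\label{window}
\prod_{i=0}^{n-1}m(X_i)\approx\theta_j,\qquad
\prod_{i=0}^{n-1}s(X_i)\approx\la^n,\qquad
|g^n(J_j)|\approx\la^n .
\end{equation}
Indeed, $\sum_{l\ge n}\tau_l^+\approx\la^n$ at $X$ and on $I$, by \eqref{Xtail}. Since $\la^n\le\theta_j$, the first two relations follow from \eqref{prod}. For the third, integrate \eqref{der} over $J_j$. The factor $m-\sum_{l<n}\tau_l^+$ is everywhere at least $\tau_n^+$. On $I$ it equals $\sum_{l\ge n}\tau_l^+$. On $J_j\setminus I$, a set of length $2\eps d_j$, it is at most $2\theta_{j-1}+\sum_{l=n}^{j-1}\tau_l^+$ by \eqref{moll}. This proves the claim.

\medskip
\noindent\emph{Step 4. Equidistribution.}
Let $c_n$ be the slope of $g^n(J_j)$, and let $\nu_j$ be the uniform probability measure on the points
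\[
\bigl(X_n,\ m(X_n),\ s(X_n),\ c_n\bigr),\qquad n_1\le n<n_2 .
\]
Let $\nu$ be a limit of these measures as $j\to\infty$. Its first marginal is $\mu$. The number $c_n$ is an average of $g'=m\ge s$ over an interval that contains $X_n$ and whose length tends to $0$. By semicontinuity, every $(x,u_1,u_2,u_3)\in\operatorname{supp}\nu$ satisfies
\[
u_1\le m(x),\qquad u_2\ge s(x),\qquad u_3\ge s(x).
\]
Compare \eqref{window} at $n_1$ and $n_2$, and use $\sigma(j)=o(L)$. We find that $\log u_1$, $\log u_2$, $\log u_3$ have $\nu$-integrals $0$, $\log\la$, $\log\la$. By \eqref{exps}, the three inequalities are equalities $\nu$-a.e. Hence $\nu=\widehat\mu$.

\medskip
\noindent\emph{Step 5. Nested intervals.}
By \eqref{exps}, there are numbers $u<u'$ for which
\[
\mathcal G'=\{x\in\mathcal G:\ s(x)<u,\ m(x)>u'\}
\]
is nonempty. Call an open interval \emph{good} if it meets $\mathcal G'$. Let $U$ be good and $x\in U\cap\mathcal G'$. The support condition in Step 1 gives $\mu(U\cap\mathcal G')>0$, so $U$ contains two disjoint good intervals.

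Since $\overline Dg(x)>u'$, there are arbitrarily short open intervals around $x$ of slope greater than $u'$. By Step 4, there are points $X_n\in\mathcal G'$ arbitrarily close to $x$, with $j$ arbitrarily large and $c_n<u$. Slightly enlarging $g^n(J_j)$ gives a good interval of slope less than $u$. So every good interval contains the closures of arbitrarily short good intervals of both kinds.

Alternate the two kinds, and branch into two disjoint intervals at each stage. We obtain uncountably many points of $\mathcal K$, each lying in arbitrarily short intervals of slope less than $u$ and also of slope greater than $u'$. At these points $g$ is not differentiable, and neither is $\Psi=(g-\mathrm{Id}-\alpha_1-\phi)/\la$. By \eqref{A}, $g$ is differentiable at $x$ if and only if $g^{-1}$ is, that is, if and only if $g$ is differentiable at $x_{-1}$. The set of non-differentiability is therefore invariant, and its intersection with $\mathcal K$ is dense in $\mathcal K$. This proves (ii).

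\subsection{Attraction}
It remains to prove (iii). It follows by iterating the next lemma.

\begin{Lemma}
Let $j$ be large, and let $z$ be at vertical distance at most $\la^{4j}$ from $\Gamma$. There is $1\le q\le61j$ such that $z,\dots,F^q(z)$ are within $O(\la^{3j})$ of $\Gamma$, and $F^q(z)$ is at vertical distance at most $\la^{4(j+1)}$ from $\Gamma$.
\end{Lemma}

\begin{proof}
We first estimate the images of a component $Y$ of $J_j\setminus J_{j+1}$. On $Y$ we have $S_0[-30j,30j]\ge\theta_j/2$, by Lemma~\ref{low}(c) and $R_j/j\to\infty$. By \eqref{der}, \eqref{tail} and Lemma~\ref{sharp},
\begin{equation}\label{collar}
|g^l(Y)|\ge e^{-o(j)}\bigl(\tfrac12\eps e_j\theta_j-A\la^{15j}\bigr)\ge\la^j\qquad(0\le l\le30j).
\end{equation}

Let $\hat x_n$ be the abscissa of $F^n(z)$, and let $x_n=g^n(\hat x_0)$. The difference of two sequences of abscissas solves \eqref{J}, with $V(x_i)$ replaced by the mean of $V$ between the two points. So $\hat x_{n+1}-x_{n+1}=\widetilde P[1,n](\hat x_1-x_1)$, where $\widetilde P$ is formed from these means. By \eqref{pert} and induction on $n$,
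\[
|\hat x_n-x_n|\le2e^{\sigma(61j)}\la^{4j}\le\la^{3j}\qquad(0\le n\le61j).
\]

In this range of times, $x_n\in J_j$ at most once. So there is $q\in\{30j,60j+1\}$ with $x_{q-l}\notin J_j$ for $0\le l\le30j$. Let $U$ be the segment joining $x_q$ to $\hat x_q$. By \eqref{collar}, $U$ is disjoint from $g^l(J_{j+1})$ for these $l$. Thus every point of $U$ has levels at most $j$ at the times $-30j,\dots,0$. Removing a visit of maximal level and using Lemmas~\ref{low}(c) and~\ref{sharp}, we get $P_l^-\ge\theta_je^{-o(j)}$ on $U$ for $l\le30j$. By \eqref{der} and \eqref{tail},
\[
|g^{-i}(U)|\le e^{o(j)}\bigl(\theta_j^{-2}\la^{3j}+\la^{15j-i}\bigr)\le\la^{2j}\qquad(1\le i\le6j).
\]

Put $\delta_i=g^{-i}(\hat x_q)-\hat x_{q-i}$. For $i\le6j$, both points are within $\la^{2j}$ of $x_{q-i}$. Since $\delta_0=0$, the linear recursion gives $\la^{6j}\delta_{6j}=\widetilde P\,\la\delta_1$. Here $\widetilde P$ is $P^-_{6j-1}(x_q)$ with entries changed by $O(\la^{2j})$. By \eqref{pert}, $\widetilde P\ge\theta_je^{-o(j)}$, and hence $|\delta_1|\le\la^{4(j+1)}$. Finally, $|\delta_1|=|g^{-1}(\hat x_q)-\hat x_{q-1}|$ is the vertical distance from $F^q(z)$ to $\Gamma$.
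\end{proof}

This completes the proof of Theorem~\ref{T1}.

\section{\sc Proof of Theorem \ref{T2}}\label{S4}

Let $\mathcal S$ be the set of zero-average $\phi\in C^1(\T)$ for which $1+\la+\phi'$ has a solution. It is closed, by Lemma~\ref{comp}. The perturbation of the reference map has norm $a^*$, and it is an interior point of $\mathcal S$ by Lemma~\ref{open}.

Choose $b$ with $\max(a,0)<b<\Sigma^\circ_{n_*}(0)$, and let $\psi(x)=\omega(x/\eps)(V^\circ(x)-b)$, with $\omega$ as in the proof of Lemma~\ref{ref}. For small $\eps$ we have $0\le\psi\le A$, $a<V_\psi$, $\max V_\psi=A$ and $V_\psi(0)=b$. If $V_\psi$ had a solution, the last assertion of Lemma~\ref{back} would give $\Sigma_{n_*}(0)>V_\psi(0)$, contradicting \eqref{schur2}. So some perturbation of norm $a^*$ lies in the open complement of $\mathcal S$.

Approximate these two perturbations in $C^1$ by zero-average trigonometric polynomials, and rescale them to norm $a^*$. We obtain $\phi_0\in\mathcal S$ and $\phi_1\notin\mathcal S$, which proves (i).

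Let $D$ bound the degrees of $\phi_0$ and $\phi_1$. The sphere of radius $a^*$ in the space of zero-average trigonometric polynomials of degree at most $D$ is connected. Its intersection with $\mathcal S$ is closed, nonempty and proper, so it contains a point $\phi_2$ that is not interior to $\mathcal S$. By Lemma~\ref{open}, the solution for $1+\la+\phi_2'$ is not $C^1$, and neither is the corresponding invariant graph. This proves (ii). \qed

\end{document}
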